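\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\bk}{\mathbf k}
\newcommand{\bT}{\mathbf T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\bH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sel}{\mathcal F}
\newcommand{\Lsel}{{\mathcal F_\Lambda}}
\newcommand{\Tbar}{\bar T}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gP}{\mathfrak P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
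\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Norms of Heegner points and Howard's divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard proved one divisibility in Perrin-Riou's main conjecture for Heegner
points by constructing a Kolyvagin system over the anticyclotomic Iwasawa
algebra. We prove his theorem, under the same hypotheses, without derivative
classes. The Selmer group over a suitable ring class extension is the kernel
of a square matrix, and the bound comes from the norm relation and unique
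factorization in a power series ring.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The purpose of this paper is to give a shorter proof of the main result of
Howard's article \cite{How}, which is Theorem \ref{B} below. As in that
article, the method also proves a theorem of Kolyvagin, and we state this
first.

Let $E/\Q$ be an elliptic curve of conductor $N$, let $K$ be an imaginary
quadratic field of discriminant $D\neq-3,-4$, and let $p$ be an odd prime.
We assume throughout that $p$, $D$, $N$ are pairwise coprime, that every prime
factor of $N$ splits in $K$, and that $G_K\to\Aut_{\Z_p}(T_p(E))$ is onto.
A modular parametrization of $E$ gives Heegner points $P[m]\in E(K[m])$, where
$K[m]$ is the ring class field of conductor $m$ and $m$ is prime to $N$. Put
$y_K=\Norm_{K[1]/K}P[1]$. Write $\Sel_{p^\infty}(E/K)$ and $S_p(E/K)$ for the
discrete and compact $p$-power Selmer groups.

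\begin{Theorem}[Kolyvagin \cite{Kol}]\label{A}
If $y_K$ has infinite order, then $S_p(E/K)\cong\Z_p$ and
$\Sel_{p^\infty}(E/K)\cong(\Q_p/\Z_p)\oplus M\oplus M$, where
$$\len M\le\len\big(S_p(E/K)/\Z_p\,y_K\big).$$
\end{Theorem}

Let $K_\infty=\bigcup K_j$, with $[K_j:K]=p^j$, be the anticyclotomic
$\Z_p$-extension. Put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\Z_p[[\Gamma]]$,
and let $\iota$ be the involution of $\Lambda$ which inverts $\Gamma$. Suppose
that $E$ is ordinary at $p$ and that the class number of $K$ is prime to $p$.
The ordinary condition at $p$ and the unramified condition elsewhere define
Selmer groups
$$H^1_\Lsel(K,\bT)\subset\varprojlim H^1(K_j,T_p(E)),\qquad
H^1_\Lsel(K,\bA)\subset H^1(K_\infty,E[p^\infty]).$$
Call the first $\bS$, and let $X$ be the Pontryagin dual of the second. Set
$$y_j=\Norm_{K[p^{j+1}]/K_j}P[p^{j+1}],$$
and let $H_j\subset E(K_j)\otimes\Z_p$ be generated over $\Lambda$ by
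$y_K,y_0,\dots,y_j$. The Kummer map embeds Perrin-Riou's Heegner module
$\bH=\varprojlim H_j$ in $\bS$.

\begin{Theorem}[Howard]\label{B}
Suppose that $E$ is ordinary at $p$ and that the class number of $K$ is prime
to $p$. Then $\bS$ is free of rank one over $\Lambda$, $\bH\ne0$, and for some
finitely generated torsion $\Lambda$-module $M$ one has
\begin{enumerate}
\item $\ch(M)=\ch(M)^\iota$,
\item a pseudo-isomorphism $X\sim\Lambda\oplus M\oplus M$,
\item $\ch(M)\mid\ch(\bS/\bH)$.
\end{enumerate}
\end{Theorem}

In \cite{How}, part (c) is stated for the submodule generated by a class
$\kappa_1^{\mathrm{Hg}}$. That class lies in $\bH$ by its construction, so our
statement contains Howard's. (He shows that it generates $\bH$.) No prime of
$\Lambda$ is excluded, $p=3$ is allowed, and nothing is assumed about Tamagawa
numbers or anomalous reduction.

Here is the idea. Choose primes $\ell_1,\dots,\ell_r$, inert in $K$, for which
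$\ell_i+1$ is highly divisible by $p$, while the trace of Frobenius
$a_{\ell_i}$ is divisible by $p$ \emph{exactly once}. Over a ring class
extension ramified at these primes, the Selmer group with no condition at the
$\ell_i$ is the kernel of a $2r\times2r$ matrix $\alpha$, whose rows are the
local cocycle relations at the $\ell_i$. In the limit the group ring becomes a
power series ring in $r$ variables. The Heegner point gives a column $z$ with
$\alpha z=0$, and the reciprocity law turns it into a row $w^*$ with
$w^*\alpha=0$. A choice of primes, governed by cohomology modulo $p$, ensures
that the entries of the adjugate matrix $\adj\alpha$ have no common factor.
Hence $zw^*$ is a multiple of $\adj\alpha$. Setting the variables equal to zero
gives Theorem \ref{A}, and the same for twists by characters of $\Gamma$.
Varying the character gives Theorem \ref{B}.

Part (c) is half of a conjecture of Perrin-Riou \cite{PR}. Parts (a) and (b)
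go back to Bertolini, Cornut and Nekov\'a\v r \cite{Ber,Cor,Nek}, but we prove
them here as well. Howard's proof adapts the Kolyvagin systems of Mazur and
Rubin \cite{MR}. Later versions of it, such as \cite{CGLS} and the recent work
of Marannino and Zerman \cite{MZ} with the ultraprimes of Sweeting \cite{Swe},
also proceed through derivative classes. The present proof dispenses with the
construction of those classes, the verification of their local conditions, the
congruence between Heegner points, the finite--singular relations, the
generalized Cassels--Tate pairing, and the induction on stub Selmer modules.
About Heegner points we use only the norm relations and Cornut's nonvanishing
theorem. The other inputs are class field theory, the Chebotarev theorem and
standard Galois cohomology.

Several of the ideas come from elsewhere. The closest precedent for bounding a
Selmer group by norms and minors alone is the argument of Fan and Wan, as
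generalized by Xu \cite{Xu}. It treats the $\mu$-invariant of $H^2$ in the
cyclotomic tower, using one auxiliary prime with an invertible Euler factor and
a generic Bockstein map. That work grew out of OpenAI's manuscripts
\cite{OA1,OA2}, which deform along tame characters that are split at the bad
primes, take limits of finite matrices, and add variables until the Selmer
group jumps only in codimension two. We use all three devices. (Our knowledge
of these manuscripts, and of the work of Fan and Wan, comes from
\cite{BT,Xie,Xu}, and none of their results is needed.) The limit process is
the patching of Taylor and Wiles \cite{TW}. Presentations by local relations
are familiar from deformation theory \cite{Boc}, and the description of Selmer
groups by isotropic submodules and alternating matrices is in the spirit of
\cite{BD,BKLPR}. The first half of the proof of Proposition \ref{choice} is a
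variant of the arguments modulo $p$ in \cite[\S\S1.5--1.6]{How}. The passage
from characters to $\Lambda$ is that of \cite[\S5.3]{MR} and
\cite[\S2.2]{How}, and we give it in full. What we add is the use of inert
primes with $p\,\|\,a_\ell$, and the resulting Propositions \ref{presentation}
and \ref{algebra}.

\bigskip
We fix a complex conjugation $\tau\in G_\Q$ and a basis of $T_p(E)$ in which
$\tau=\mathrm{diag}(1,-1)$. The Weil pairing then becomes the determinant,
written $a\wedge b$. Superscripts $\pm$ denote eigencomponents for $\tau$, and
a vector has \emph{sign} $\pm$ if it lies in the corresponding eigenspace. The
set of primes of $K$ dividing $pN$ is $\Sigma$, the conjugate of a prime $v$ is
$\bar v$, and $K_S$ is the maximal extension of $K$ unramified outside $S$. For
squarefree $n$ prime to $N$ we put $a_n=\prod_{\ell\mid n}a_\ell$. Pontryagin
duals are denoted by ${}^\vee$.


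\section{Norm classes}\label{one}

In this section $\cO$ is the ring of integers of a finite extension $\Phi$ of
$\Q_p$, with uniformizer $\pi$ and residue field $\bk$, and $\cD=\Phi/\cO$.
For an element $z$ of a free $\cO$-module, $\ord z$ is the exponent of the
largest power of $\pi$ dividing $z$. Fix a continuous character
$\chi:\Gamma\to\cO^\times$ and put
$$T=T_p(E)\otimes\cO(\chi),\qquad V=T\otimes\Phi,\qquad A=T\otimes\cD,\qquad
\Tbar=T/\pi T=E[p]\otimes\bk.$$

\subsection{Selmer groups}

Let $G$ be a quotient of some $\Gal(K[n]/K)$, possibly trivial, and let $U,U'$
be $\cO[G]$-modules. The action of $G_K$ on $T\otimes_\cO U=U^2$ is its action
on $T_p(E)$ multiplied by a character $\Psi:G_K\to\cO[G]^\times$. Conjugation
by any $\varphi\in G_\Q\smallsetminus G_K$ inverts $\Psi$. So if $d$ is a
cocycle with values in $T\otimes U'$, then
$$d^\varphi(g)=\varphi\, d(\varphi^{-1}g\varphi),$$
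with $\varphi$ acting on $T_p(E)$ only, is a cocycle for the action in which
$\Psi$ is replaced by $\Psi^{-1}$. Changing $\varphi$ multiplies its class by a
value of $\Psi$. For $c$ with values in $T\otimes U$, the Weil pairing defines
$$\langle c,d\rangle_v=\inv_v(c\cup d^\tau)\in U\otimes_{\cO[G]}U'.$$
This depends only on the class of $c$ at $v$ and of $d$ at $\bar v$. For global
classes and finite $U,U'$, the reciprocity law says that
$\sum_v\langle c,d\rangle_v=0$.

Fix a \emph{self-dual Selmer structure} $\sel$. By this we mean subspaces
$H^1_\sel(K_v,V)\subset H^1(K_v,V)$, for $v\in\Sigma$, such that those at $v$
and $\bar v$ are exact annihilators under $\langle\ ,\ \rangle_v$. Let
$H^1_\sel(K_v,T)$ be the preimage of this subspace and $H^1_\sel(K_v,A)$ its
image. For a finite $\cO$-module $U$ with trivial action of $G_{K_v}$, let
$H^1_\sel(K_v,T\otimes U)$ be the image of $H^1_\sel(K_v,T)\otimes U$.

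\begin{Lem}\label{conditions}
Let $v\in\Sigma$, and let $U,U'$ be finite $\cO$-modules with trivial action.
\begin{enumerate}
\item A surjection $U\to U'$ induces a surjection on
$H^1_\sel(K_v,T\otimes-)$.
\item If $U\subset U'$, the preimage of $H^1_\sel(K_v,T\otimes U')$ in
$H^1(K_v,T\otimes U)$ is $H^1_\sel(K_v,T\otimes U)$.
\item $H^1_\sel(K_v,T\otimes U)$ and $H^1_\sel(K_{\bar v},T\otimes U')$ pair to
zero. They are exact annihilators if $U=U'=\bk$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) and the first claim of (c) follow from the definition. A free
resolution of $U$ gives a natural exact sequence
$$0\to\frac{H^1(K_v,T)}{H^1_\sel(K_v,T)}\otimes U\to
\frac{H^1(K_v,T\otimes U)}{H^1_\sel(K_v,T\otimes U)}\to
\Tor_1^\cO(H^2(K_v,T),U)\to0.$$
The outer functors preserve injections, because $H^1(K_v,T)/H^1_\sel(K_v,T)$ is
torsion-free and $\Tor_2^\cO=0$. This proves (b). By local duality the
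annihilator of $H^1_\sel(K_v,T)$ is $H^1_\sel(K_{\bar v},A)$. The annihilator
of $H^1_\sel(K_v,\Tbar)$ is therefore the preimage of
$H^1_\sel(K_{\bar v},A)=\varinjlim H^1_\sel(K_{\bar v},A[\pi^j])$ under
$\Tbar\cong A[\pi]\subset A$, and (b) completes the proof.
\end{proof}

We write $H^1_\sel(K,-)$ for the classes in $H^1(K_\Sigma/K,-)$ which satisfy
$\sel$ at all $v\in\Sigma$. Since $H^0(K,\Tbar)=0$, the module
$H^1(K_\Sigma/K,T)$ is free, and $H^1_\sel(K,T)$ is a direct summand of it.
Using part (b) of the lemma we also get
\begin{equation}\label{levels}
H^1_\sel(K,T/\pi^jT)\cong H^1_\sel(K,A)[\pi^j],\qquad
H^1_\sel(K,T)\cong\varprojlim H^1_\sel(K,A)[\pi^j].
\end{equation}
If $L/K$ is a finite extension in which $\Sigma$ splits completely, the same
local conditions define $H^1_\sel(L,T)$.

\begin{Def}\label{norm class}
An element $\kappa\in H^1_\sel(K,T)$ is a \emph{norm class} if $a_n\kappa$ is a
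corestriction from $H^1_\sel(L,T)$ whenever $n$ is a product of distinct inert
primes not dividing $pN$, and $L\subset K[n]$ is an extension of $K$ in which
$\Sigma$ splits completely.
\end{Def}

Global duality will be needed only for the self-dual module $\Tbar$, where it
takes the following form \cite[Theorem I.4.10]{Mil}.

\begin{Thm}[Poitou--Tate]\label{PT}
Let $S\supset\Sigma$ be a finite $\tau$-stable set of primes, and consider the
maps $H^i(K_S/K,\Tbar)\to\bigoplus_{v\in S}H^i(K_v,\Tbar)$.
\begin{enumerate}
\item For $i=1$ the image is its own annihilator under
$\sum_{v\in S}\langle\ ,\ \rangle_v$.
\item The kernels for $i=1$ and $i=2$ have the same dimension.
\end{enumerate}
\end{Thm}

\subsection{Auxiliary primes}

Fix an integer $k\ge1$.

\begin{Def}
A prime $\ell\nmid pN$, inert in $K$, is \emph{auxiliary} (of level $k$) if
\begin{enumerate}
\item $p^{3k}\mid\ell+1$, and $u_\ell=a_\ell/p$ is a $p$-adic unit;
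\item some Frobenius element $\varphi_\ell\in G_\Q$ at $\ell$ acts on $E[p]$ as
$\tau$;
\item $K[\ell]$ contains a cyclic extension $K(\ell)/K$ of degree $p^k$ which
is totally ramified at $\lambda=\ell\cO_K$ and in which $\Sigma$ splits
completely.
\end{enumerate}
\end{Def}

An auxiliary prime comes with a choice of $K(\ell)$, of a decomposition group
containing $\varphi_\ell$, and of an element $\sigma_\ell$ of that group
generating tame inertia. For a product $n$ of distinct auxiliary primes, let
$K(n)$ be the compositum of the $K(\ell)$, and put
$$G_n=\Gal(K(n)/K)=\prod_{\ell\mid n}\langle\sigma_\ell\rangle,\qquad
R_n=(\cO/p^k)[G_n],\qquad x_\ell=\sigma_\ell-1\in R_n.$$
If $U$ is a finite $R_n$-module and $\ell\mid n$, we give a cocycle
$c:G_{K_\lambda}\to T\otimes U=U^2$ the coordinates
$$f_\ell(c)=(u_\ell\varphi_\ell)^{-1}c(\varphi_\ell^2),\qquad
s_\ell(c)=c(\sigma_\ell).$$

\begin{Lem}\label{local}\
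\begin{enumerate}
\item The coordinates identify cocycles with the pairs
$(f,s)\in U^2\times U^2$ such that $x_\ell f=ps$, and coboundaries with the
pairs $(pw,x_\ell w)$. If $G_n$ acts trivially on $U$, the unramified classes
are those with $s=0$.
\item There is a unit $\epsilon_\ell\in R_n^\times$ such that, for all $U,U'$
and all cocycles $c,d$ with coordinates $(f,s)$ and $(f',s')$,
$$\langle c,d\rangle_\lambda=\epsilon_\ell\,(f\wedge s'-s\wedge f').$$
\item If $c\in H^1(K,\Tbar)$ has sign $\pm$, then $f_\ell(c)\in\Tbar^\pm$ and
$s_\ell(c)\in\Tbar^\mp$.
\end{enumerate}
\end{Lem}

\begin{proof}
We omit the subscript $\ell$ and put $F=\varphi^2$. Ring class fields are
generalized dihedral over $\Q$, so $\Psi(F)=1$. As
$\varphi^2-a_\ell\varphi+\ell=0$ on $T_p(E)$, on $U^2$ we have
$$F-1=pu\varphi,\qquad \sigma-1=x,\qquad\det\varphi=-1.$$
Thus $G_{K_\lambda}$ acts through an abelian group $C$ killed by $p^k$. Modulo
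a normal subgroup of pro-order prime to $p$, $G_{K_\lambda}$ is the pro-$p$
group with generators $F,\sigma$ and the one relator
$F\sigma F^{-1}\sigma^{-\ell^2}$. A cocycle is a lift of $G_{K_\lambda}\to C$
to $U^2\rtimes C$. This last group is killed by $p^{2k}$, so the relation says
only that the images of $F$ and $\sigma$ commute. That is,
$(\sigma-1)c(F)=(F-1)c(\sigma)$, and (a) follows.

In particular all cocycles factor through
$\Delta=\langle F,\sigma\rangle\cong(\Z/p^{2k})^2$. Conjugation by $\varphi$
fixes $F$ and inverts $\sigma$ in $\Delta$. Hence, with $\sigma^{-1}$ regarded
as a scalar in $R_n$,
$$d^\varphi(F)=uFf',\qquad d^\varphi(\sigma)=-\sigma^{-1}\varphi s'.$$
Taking $U'=\bk$ gives (c).

For a finite trivial module $U''$ killed by $p^k$, evaluating the relator in
central extensions is a natural injection $H^2(K_\lambda,U'')\to U''$. The
invariant is a natural isomorphism between the same groups, so the two agree up
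to a fixed unit of $\Z/p^k$. If $b$ is a $2$-cocycle on $\Delta$, the central
extension is killed by $p^{3k}$, and the value of the relator is the commutator
$b(F,\sigma)-b(\sigma,F)$. For $b(g,h)=c(g)\wedge g\,d^\varphi(h)$ this is
$$u\varphi f\wedge(-\sigma^{-1}F\varphi s')-s\wedge\sigma^{-1}uFf'
=u\sigma^{-1}(f\wedge Fs'-s\wedge Ff').$$
We may erase $F$ here, since
$f\wedge(F-1)s'=ux\,f\wedge\varphi f'=s\wedge(F-1)f'$. Replacing $d^\varphi$ by
$d^\tau$ contributes one more fixed unit, and (b) follows.
\end{proof}

\begin{Lem}\label{Cheb}
Let $W\subset H^1(K,E[p])$ be a finite $\tau$-stable subspace and
$\xi:W\to E[p]$ a $\tau$-equivariant linear map. There are infinitely many
auxiliary primes $\ell$ such that $f_\ell=\xi$ and $s_\ell=0$ on $W$.
\end{Lem}

\begin{proof}
Let $B\subset K^\times$ consist of the elements whose valuations outside
$\Sigma$ are all divisible by $p^k$. It is finite modulo $p^k$-th powers. Put
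$L_0=K(E[p^{3k}])$ and $L=L_0(B^{1/p^k})$. Choose elements of $G_K$ acting on
$T_p(E)$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$. They fix
$\mu_{p^\infty}$, so their commutator $g_0$ fixes
$K(\mu_{p^\infty},B^{1/p^k})$. It acts on $T_p(E)$ as
$$\begin{pmatrix}1+p+p^2&-p\\p^2&1-p\end{pmatrix}.$$
Thus $\varphi_0=\tau g_0$ has determinant $-1$ and trace $2p+p^2$, and it acts
on $E[p]$ as $\tau$.

We claim that a prime $\ell\nmid pN$, unramified in $L$ with Frobenius
$\varphi_0|_L$, is auxiliary. Only (c) needs proof. Consider the finite
quotient of the idele class group of $K$ by $p^k$-th powers, by $K_v^\times$
for $v\in\Sigma$, and by the local units at all $v\ne\lambda$. Since
$\varphi_0^2$ fixes $B^{1/p^k}$, every element of $B$ is a $p^k$-th power in
$K_\lambda$. It follows that the group of units at $\lambda$ modulo $p^k$-th
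powers injects into this quotient. Being cyclic of order $p^k$, it is a direct
summand, and a projection onto it defines $K(\ell)$. This field lies in
$K[\ell]$ because $\Z_\ell^\times(1+\ell\cO_{K_\lambda})$ has pro-order prime
to $p$.

The central element $-1$ shows that $H^1(L_0/K,E[p])=0$. There is no nonzero
equivariant map $\Gal(L/L_0)\to E[p]$, since $G_K$ acts on the source by
scalars. So $W$ injects into $\Hom(G_L,E[p])$. As $E[p]$ is absolutely
irreducible, the evaluation map $G_L\to\Hom(W,E[p])$ is then onto. For
$h\in G_L$ and $c\in W^\pm$ we have
$$c\big((h\varphi_0)^2\big)=(1\pm\tau)c(h)+c(\varphi_0^2),\qquad
c(\varphi_0^2)\in E[p]^\pm.$$
We can therefore choose $h$ so that $c((h\varphi_0)^2)=2\tau\xi(c)$ for all
$c\in W$. Apply the Chebotarev theorem to $h\varphi_0$ in the extension of $L$
cut out by $W$, and note that $u_\ell\equiv2\pmod p$.
\end{proof}

\subsection{The residual Selmer group}

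For a product $ab$ of distinct auxiliary primes, let
$\cH^a(b)\subset H^1(K,\Tbar)$ be the space of classes which satisfy $\sel$ at
$\Sigma$, are unramified outside $pNab$, and have $f_\ell=0$ for $\ell\mid b$.
We write $\cH(b)$ when $a=1$. The condition $f_\ell=0$ is its own annihilator.
So Theorem \ref{PT}(a) and Lemma \ref{conditions}(c) show that
\begin{equation}\label{lagrangian}
\text{the image of $\cH^a(b)$ in $\textstyle\bigoplus_{\ell\mid a}
H^1(K_\lambda,\Tbar)$ is its own annihilator.}
\end{equation}
We do not assume that these spaces are stable under $\tau$.

\begin{Prop}\label{choice}
Suppose $\cH(1)\neq0$. There is a product $n>1$ of at most $2\dim\cH(1)+1$
distinct auxiliary primes such that $\dim\cH(n)\le1$ and $s_\ell$ is injective
on $\cH(n)$ for every $\ell\mid n$.
\end{Prop}

\begin{proof}
We apply Lemma \ref{Cheb} with $W$ so large that $W\otimes\bk$ contains all the
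classes under discussion. The map $\xi$ amounts to a pair of $\F_p$-linear
forms $\xi^\pm$ on $W^\pm$, which we extend $\bk$-linearly. For $\ell\nmid m$,
reciprocity gives an exact sequence
\begin{equation}\label{step}
0\to\ker\big(f_\ell|\cH(m)\big)\to\cH(m\ell)\xrightarrow{s_\ell}
f_\ell(\cH(m))^\perp,
\end{equation}
where $\perp$ refers to $\wedge$. Each line in $\Tbar$ is its own annihilator.

Start with $m=1$, and suppose $\dim\cH(m)\ge2$. If $\cH(m)$ lies in neither
eigenspace of $\tau$, there are forms $\xi^\pm$ of each sign which are nonzero
on it. All such forms together span its dual, so some pair $\xi^+,\xi^-$ is
independent on it. For the corresponding $\ell$ we have
$f_\ell(\cH(m))=\Tbar$, and passing to $m\ell$ lowers the dimension by two. If
instead $\cH(m)$ has sign $\pm$, choose $\ell$ with
$f_\ell(\cH(m))=\Tbar^\pm$. By \eqref{step} the dimension drops by one or is
unchanged. If it is unchanged, $\cH(m\ell)$ contains a nonzero class of sign
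$\pm$ and a class with $0\neq s_\ell\in\Tbar^\pm$. By Lemma \ref{local}(c) it
then lies in neither eigenspace, and the previous case applies. After at most
$2\dim\cH(1)$ steps we reach $\dim\cH(m)\le1$. If $\cH(m)=0$, take $n=m$.

Otherwise let $c$ span $\cH(m)$. We shall add one more prime. Choose $\xi$ to
be nonzero on each nonzero eigencomponent of $c$, and put $t=\xi(c)\ne0$. For
$\ell\mid m$, \eqref{lagrangian} gives
$f_\ell(\cH^\ell(m/\ell))=s_\ell(c)^\perp$. It follows that there is a
$d_\ell\in\cH^\ell(m/\ell)$ such that some eigencomponent of $f_\ell(d_\ell)$
is not in $\bk t$. Indeed, if $c$ is not an eigenvector, neither is $t$, and
any $d_\ell$ with $f_\ell(d_\ell)\ne0$ will do. If $c$ has sign $\pm$, then
$t\in\Tbar^\pm$ while $\Tbar^\mp\subset s_\ell(c)^\perp$.

For each $\ell\mid m$ with $\xi(d_\ell)\in\bk t$, add to $\xi$ the
corresponding eigencomponent of $f_\ell$. Since $f_\ell$ kills $c$ and the
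other $d_{\ell'}$, we now have $\xi(c)=t$ and $\xi(d_\ell)\notin\bk t$ for all
$\ell\mid m$. Choose an auxiliary prime $q\nmid m$ with $f_q=\xi$, and let
$n=mq$. By \eqref{step}, $s_q$ embeds $\cH(n)$ in $\bk t$. If
$0\neq c'\in\cH(n)$ and $\ell\mid m$, the local pairing of $d_\ell$ with $c'$
is nonzero at $q$, because $\xi(d_\ell)\wedge s_q(c')\ne0$. It vanishes away
from $q$ and $\ell$. So it is nonzero at $\ell$, and $s_\ell(c')\ne0$.
\end{proof}

\subsection{Modules over group rings}

Let $n=\ell_1\cdots\ell_r$ be as in Proposition \ref{choice}, and let $S$ be
the set of primes dividing $pNn$. Write $R$, $x_i$, $\epsilon_i$ for $R_n$,
$x_{\ell_i}$, $\epsilon_{\ell_i}$. For a finite $R$-module $U$, let $\cS(U)$ be
the module of classes in $H^1(K_S/K,T\otimes U)$ which satisfy $\sel$ at
$\Sigma$. This makes sense because $\Sigma$ splits completely in $K(n)$. By the
choice of $n$,
\begin{equation}\label{strict}
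\text{no nonzero class in $\cS(\bk)=\cH^n(1)$ is trivial at all the $\ell_i$.}
\end{equation}
Hence $\dim\cS(\bk)=2r$, by \eqref{lagrangian}.

\begin{Lem}\label{lifting}
Let $U'\to U$ be a surjection of finite $R$-modules with kernel $\bk$. If
$c\in\cS(U)$ lifts to $T\otimes U'$ locally at each $\ell_i$, then $c$ lifts to
$\cS(U')$.
\end{Lem}

\begin{proof}
At each $v\in\Sigma$, Lemma \ref{conditions}(a) gives a local lift satisfying
$\sel$. So the obstruction in $H^2(K_S/K,\Tbar)$ to a global lift is locally
trivial on $S$, and it vanishes by \eqref{strict} and Theorem \ref{PT}(b). At
$v\in\Sigma$ a global lift differs from the chosen local one by the image of an
element of $H^1(K_v,\Tbar)$. We can correct it to satisfy $\sel$, because
$$H^1(K_S/K,\Tbar)\to\bigoplus_{v\in\Sigma}H^1(K_v,\Tbar)/H^1_\sel(K_v,\Tbar)$$
is onto by \eqref{strict} and Theorem \ref{PT}(a).
\end{proof}

\begin{Prop}\label{presentation}
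There are linear maps $f_i,s_i:R^{2r}\to R^2$, for $1\le i\le r$, with the
following properties.
\begin{enumerate}
\item There is an isomorphism, natural in $U$,
$$\cS(U)\cong\{y\in U^{2r}: x_if_iy=ps_iy\ \text{ for all }i\}.$$
The class corresponding to $y$ is represented at $\ell_i$ by the cocycle with
coordinates $(f_iy,s_iy)$.
\item $\sum_i\epsilon_i\,f_iy\wedge s_iy=0$ for all $y\in R^{2r}$.
\end{enumerate}
\end{Prop}

\begin{proof}
The functor $\cS$ is left exact, by Lemma \ref{conditions}(b) and the vanishing
of $H^0(K,T\otimes U)$. It is therefore represented by the finite module
$Y=\cS(R^\vee)^\vee$. Indeed the natural map
$\cS(U)\to\Hom_R(U^\vee,\cS(R^\vee))=\Hom_R(Y,U)$ is bijective for $U=R^\vee$,
and every $U$ is the kernel of a map between finite powers of $R^\vee$. Let
$c\in\cS(Y)$ be the universal class. As $\dim\cS(\bk)=2r$, we may write
$Y=P/Z$, where $P=\Hom_R(R^{2r},R)$ and $Z\subset\gm_RP$.

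Lift the coordinates at $\ell_i$ of a cocycle representing $c$ to elements
$f_i,s_i\in P^2$, and put $\alpha_i=x_if_i-ps_i$. By Lemma \ref{local}(a), the
$2r$ components of the $\alpha_i$ lie in $Z$. If they did not generate $Z$,
they would lie in a submodule $Z'$ with $Z/Z'\cong\bk$. By Lemmas
\ref{local}(a) and \ref{lifting}, $c$ would lift to $\cS(P/Z')$, and so the
surjection $P/Z'\to Y$ would split. This is impossible, as its kernel is
nonzero and lies in $\gm_R(P/Z')$. This proves (a).

Now apply reciprocity to $c$ paired with itself. By Lemma \ref{conditions}(c)
only the $\ell_i$ contribute. So the bilinear form
$\sum_i\epsilon_i(f_i\wedge s_i-s_i\wedge f_i)\in P\otimes_RP$ vanishes in
$Y\otimes_RY$, and hence comes from $Z\otimes P+P\otimes Z$. Restricting to the
diagonal and dividing by $2$, we find $h_i\in P^2$ with
$$\sum_i\epsilon_i\,f_iy\wedge s_iy=\sum_i\epsilon_i\,h_iy\wedge\alpha_iy
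\qquad(y\in R^{2r}).$$
Replace $(f_i,s_i)$ by $(f_i+ph_i,\ s_i+x_ih_i)$. This leaves $\alpha_i$
unchanged, alters the local cocycles by coboundaries, and subtracts
$h_iy\wedge\alpha_iy$ from $f_iy\wedge s_iy$. Now (b) holds too.
\end{proof}

\subsection{Matrices over power series rings}

The next statement is pure algebra. Let $\Omega=\cO[[x_1,\dots,x_r]]$ with
$r\ge1$. A bar denotes reduction modulo the maximal ideal, and $(0)$ denotes
evaluation at $x_1=\dots=x_r=0$. Let $f_i,s_i:\Omega^{2r}\to\Omega^2$ be linear
maps, let $\epsilon_i\in\Omega^\times$, and put $\alpha_i=x_if_i-ps_i$.
Stacking these maps gives $2r\times2r$ matrices $f$, $s$, $\alpha$.

\begin{Prop}\label{algebra}
Assume that
\begin{enumerate}
\item $\sum_i\epsilon_i\,f_iy\wedge s_iy=0$ for all $y\in\Omega^{2r}$;
\item $\dim\ker\bar f\le1$, and every $\bar s_i$ is injective on $\ker\bar f$;
\item $\alpha z=0$ for some $z\in\Omega^{2r}$ with $z(0)\ne0$.
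\end{enumerate}
Then $\coker s(0)\cong\cO\oplus M\oplus M$, where
$\len M\le\ord z(0)-r\ord p$.
\end{Prop}

\begin{proof}
By (c), $\det\alpha=0$.

\emph{Step 1: the entries of $\adj\alpha$ have no common factor.}
Suppose a prime element $g$ divides all minors of $\alpha$ of size $2r-1$. By
(b), one such minor of $f$ is a unit. The corresponding minor of $\alpha$ is,
modulo $\pi$, a unit times a monomial. Hence $g\in\gp=(\pi,x_i)$ for some $i$.

By (a) and (b), the map $(\bar f_i,\bar s_i)$ embeds
$\bigcap_{j\ne i}\ker\bar f_j$ as a totally isotropic subspace of the
nondegenerate quadratic space $\bk^2\times\bk^2$. So this kernel has dimension
at most two, and $(f_j)_{j\neq i}$ is surjective. Now localize at $\gp$. For
$j\ne i$ we have $\alpha_j\equiv x_jf_j\pmod\gp$, and $x_j$ is a unit. Thus
$(\alpha_j)_{j\ne i}$ is surjective, and its kernel is free of rank two. Let
$f',s'$ be the $2\times2$ matrices of $f_i,s_i$ on this kernel. They have no
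common null vector modulo $\gp$, because $(f,s_i)$ is split injective by (b).
Moreover $\alpha$ is equivalent over $\Omega_\gp$ to the direct sum of an
identity matrix and $x_if'-ps'$. So $g$ divides the entries of $x_if'-ps'$, and
$\det(x_if'-ps')=0$.

Reducing the last equation modulo $\pi$ and modulo $x_i$ shows that $\det f'$
and $\det s'$ lie in $\gp\Omega_\gp$. Two singular matrices with no common null
vector are linearly independent. So $f',s'$ are part of a basis of
$M_2(\Omega_\gp)$, and the entries of $x_if'-ps'$ generate the ideal $(x_i,p)$.
Then the nonunit $g$ divides both $x_i$ and $p$ in $\Omega_\gp$, which is
absurd.

\emph{Step 2: the inequality.}
Since $x_if_iz=ps_iz$ and $x_i,p$ are coprime, there are $w_i\in\Omega^2$ with
$f_iz=pw_i$ and $s_iz=x_iw_i$. Polarizing (a) gives, for every $y$,
$$0=\sum_i\epsilon_i(f_iz\wedge s_iy+f_iy\wedge s_iz)
=-\sum_i\epsilon_i\,w_i\wedge\alpha_iy.$$
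So the row vector $w^*=(\epsilon_iw_i\wedge\cdot\,)_i$ satisfies
$w^*\alpha=0$. As $\alpha$ has rank $2r-1$, it follows that
$$zw^*=h\cdot\adj\alpha$$
for some $h$ in the fraction field of $\Omega$. By Step 1 and unique
factorization, $h\in\Omega$.

Evaluate at $0$. We have $\alpha(0)=-p\,s(0)$. The split injection
$(f(0),s(0))$ sends $z(0)$ to $((pw_i(0))_i,0)$, so
$\ord w^*(0)=\ord z(0)-\ord p$. Therefore
$$2\ord z(0)-\ord p\ \ge\ (2r-1)\ord p+\ord\adj s(0).$$
In particular the singular matrix $s(0)$ has rank $2r-1$. The torsion of its
cokernel has length $\ord\adj s(0)$, which is at most
$2(\ord z(0)-r\ord p)$.

\emph{Step 3: the torsion has the form $M\oplus M$.}
Work over $\cO$ and omit $(0)$ from the notation. Let $\psi(y)$ be the linear
form $(\epsilon_if_iy\wedge\cdot\,)_i$ on the target of $s$. By (a), the form
$\omega(y,y')=\psi(y)(sy')$ is alternating. By the Smith normal form, $s$ is
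the direct sum of an isomorphism $B_1\to C_1$ and a map $B_0\to C_0$ which
vanishes modulo $\pi$. For $y\in B_0$, the identity
$\psi(y)(sy')=-\psi(y')(sy)$ shows that $\psi(y)$ kills $C_1$ modulo $\pi$.
Since $(\bar f,\bar s)$ is injective, the map $\psi:B_0\to\Hom(C_0,\cO)$ is
then injective modulo $\pi$, and so is an isomorphism. Hence $s:B_0\to C_0$ is
equivalent to the Gram matrix of $\omega$ on $B_0$. The nonzero elementary
divisors of an alternating matrix occur in pairs.
\end{proof}

\subsection{Bounding the Selmer group}

\begin{Thm}\label{dvr}
Let $\sel$ be a self-dual Selmer structure and $\kappa\in H^1_\sel(K,T)$ a
nonzero norm class. Then $H^1_\sel(K,T)\cong\cO$ and
$$H^1_\sel(K,A)\cong\cD\oplus M\oplus M,\qquad\len M\le\ord\kappa.$$
\end{Thm}

\begin{proof}
By \eqref{levels}, $\cH(1)\ne0$. For each level $k$, choose
$n=\ell_1\cdots\ell_r$ by Proposition \ref{choice}, and $f_i,s_i$ by
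Proposition \ref{presentation}. By Shapiro's lemma, a class in
$H^1_\sel(K(n),T)$ with corestriction $a_n\kappa$ gives an element of
$\cS(R_n)$ whose image in $\cS(\cO/p^k)$ is the reduction of $a_n\kappa$. Let
$z\in R_n^{2r}$ be the corresponding vector.

The number $r$ is bounded independently of $k$, so we may assume it constant by
passing to a subsequence. Then
$$R_n=\Omega/\big(p^k,(1+x_1)^{p^k}-1,\dots,(1+x_r)^{p^k}-1\big),$$
and these ideals tend to zero. Lift $f_i,s_i,\epsilon_i,z$ to the compact ring
$\Omega$, pass to a subsequence along which the lifts converge, and denote the
limits by the same letters. The limits satisfy $\alpha z=0$ and hypothesis (a)
of Proposition \ref{algebra}. They satisfy (b) as well, since at each level
$\ker\bar f=\cH(n)$.

Fix $j$. For large $k$ in the subsequence, the data of level $k$ agree with
their limits modulo $(\pi^j,x_1,\dots,x_r)$. Apply Proposition
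\ref{presentation}(a) to $U=\cO/\pi^j$ with trivial action. The class
corresponding to $y$ is unramified at $\ell_i$ exactly when $s_iy=0$, so
\begin{equation}\label{kernel}
H^1_\sel(K,T/\pi^jT)\cong\ker\big(s(0)\text{ on }(\cO/\pi^j)^{2r}\big).
\end{equation}
Also, $\pi^j$ divides $z(0)$ if and only if $a_n\kappa$ vanishes in
$H^1(K,T/\pi^jT)$, that is, if and only if $\pi^j$ divides $p^r\kappa$. As $j$
is arbitrary, $\ord z(0)=r\ord p+\ord\kappa$. Proposition \ref{algebra} now
gives $\coker s(0)\cong\cO\oplus M\oplus M$ with $\len M\le\ord\kappa$. The
theorem follows from \eqref{kernel} and \eqref{levels}.
\end{proof}

\subsection{Heegner points}

Fix an ideal $\mathfrak a\subset\cO_K$ with $\cO_K/\mathfrak a\cong\Z/N\Z$, and
a modular parametrization $X_0(N)\to E$ taking $\infty$ to $0$. For $m$ prime
to $N$ put $\cO_{K,m}=\Z+m\cO_K$. The point $P[m]$ is the image of the isogeny
$\mathbf C/\cO_{K,m}\to\mathbf C/(\mathfrak a\cap\cO_{K,m})^{-1}$. For an inert
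prime $\ell\nmid m$ one has \cite[\S3]{PR}
\begin{equation}\label{norm}
\Norm_{K[m\ell]/K[m]}P[m\ell]=a_\ell P[m].
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\cO=\Z_p$ and $\chi=1$, and let $H^1_\sel(K_v,V)$ be spanned by the
Kummer image of $E(K_v)$. This structure is self-dual by Tate's local duality
for $E$, and its Selmer groups are $S_p(E/K)$ and $\Sel_{p^\infty}(E/K)$. For
$n$ and $L$ as in Definition \ref{norm class}, \eqref{norm} shows that $a_ny_K$
is the norm of $\Norm_{K[n]/L}P[n]\in E(L)$. So the Kummer image of $y_K$ is a
norm class, and Theorem \ref{dvr} applies.
\end{proof}


\section{Iwasawa theory}

We now impose the hypotheses of Theorem \ref{B}. The one on the class number
implies that the primes above $p$ are totally ramified in $K_\infty$. Write
$\Lambda=\Z_p[[t]]$, where $1+t$ generates $\Gamma$. Let
$$\bT=T_p(E)\otimes\Lambda,\qquad\bA=\bT\otimes_\Lambda\Lambda^\vee,$$
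with $G_K$ acting on $\Lambda$ through $\Gamma$, so that Shapiro's lemma gives
$H^1(K,\bT)=\varprojlim H^1(K_j,T_p(E))$ and
$H^1(K,\bA)=H^1(K_\infty,E[p^\infty])$.

For $v\mid p$, the kernel of reduction $T_p(E)\to T_p(\tilde E)$ induces a
submodule $\Fil_v$, with quotient $\gr_v$, in each module obtained from
$T_p(E)$ by a tensor product. On $\bT$ and $\bA$, the condition $\Lsel$ is the
image of the cohomology of $\Fil_v$ at $v\mid p$, and is the unramified
condition elsewhere. A prime $v\mid N$ is split over $\Q$, and hence finitely
decomposed in $K_\infty$. At such a prime the unramified condition is all of
$H^1(K_v,\bT)$ \cite[Proposition B.3.4]{Rub}. It is zero in $H^1(K_v,\bA)$,
since the completions of $K_\infty$ above $v$ have no unramified
$p$-extension. We use freely the finite generation over $\Lambda$ of $X$ and of
the $H^i(K_\Sigma/K,\bT)$.

Complex conjugation acts $\iota$-semilinearly on $H^1(K_\infty,E[p^\infty])$
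and preserves the local conditions. Thus
\begin{equation}\label{iota}
X\cong X^\iota,
\end{equation}
and in particular the two usual conventions for the action of $\Lambda$ on $X$
give isomorphic modules.

\subsection{Specialization at height-one primes}\label{specialization}

\begin{Lem}\label{torsion-free}
The $\Lambda$-modules $H^1(K_\Sigma/K,\bT)$ and $H^1(K_v,\gr_v\bT)$, for
$v\mid p$, are torsion-free.
\end{Lem}

\begin{proof}
For a prime element $h\in\Lambda$, their $h$-torsion submodules are quotients
of $H^0(K,\bT/h\bT)$ and $H^0(K_v,\gr_v\bT/h\gr_v\bT)$. The first group
vanishes because $\bT/h\bT$ is an inverse limit of finite modules with all
composition factors $E[p]$. The second is killed by $t$, because inertia
surjects onto $\Gamma$ and fixes $T_p(\tilde E)$. It is also killed by a
nonzero element of $\Z_p$, because a Frobenius element fixing $K_\infty$ acts
nontrivially on $T_p(\tilde E)$. As $t$ and $p$ do not both vanish in the
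domain $\Lambda/h$, this group is zero.
\end{proof}

Fix a height-one prime $\gP$ of $\Lambda$. If $\gP=p\Lambda$, put
$$g=p,\qquad q_m=p-t^m.$$
Otherwise let $\theta$ be a root of the distinguished polynomial generating
$\gP$. Extend the scalars of $\Lambda,\bT,\bA,\bS,X$ to the integers of
$\Q_p(\theta)$, without change of notation, and put
$$g=t-\theta,\qquad q_m=t-\theta-p^m.$$
Since $\theta$ is a simple root, the exponents of the elementary divisors of a
module at $\gP$ are those of its scalar extension at $g$.

In both cases the $q_m$ generate distinct primes, and $\cO_m=\Lambda/q_m$ is
the ring of integers of a finite extension of $\Q_p$. We take $m$ large, and
call a group \emph{bounded} if it is finite of order bounded independently of
$m$. Let $d_m$ be the valuation of $g$ in $\cO_m$, so that $d_m\to\infty$. If
$h$ is prime to $g$, then $(h,q_m)=(h,g)$ for large $m$ by Nakayama's lemma,
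so $\cO_m/h$ is bounded. If $Y$ is a finitely generated $\Lambda$-module, then
$Y[q_m]$ is bounded, since for large $m$ it lies in the maximal finite
submodule of $Y$.

We use Section \ref{one} with $\cO=\cO_m$ and $T=\bT/q_m\bT$, so that
$A\cong\bA[q_m]$. For $v\mid N$, the dual of $H^0(K_v,\bA)$ is finitely
generated over $\Z_p$, and so $H^0(K_v,A)$ is finite for large $m$. The same
holds at $\bar v$. Local duality and the Euler characteristic formula then give
$H^1(K_v,V)=0$. For $v\mid p$, let $H^1_\sel(K_v,V)$ be the image of
$H^1(K_v,\Fil_vV)$. Since $\Fil_v$ is its own annihilator under the Weil
pairing, local duality shows that $\sel$ is self-dual. The maps $\bT\to T$ and
$A\to\bA$ respect the local conditions.

\begin{Prop}\label{control}
For large $m$ the natural maps
$$\bS/q_m\bS\to H^1_\sel(K,T),\qquad H^1_\sel(K,A)\to H^1_\Lsel(K,\bA)[q_m]$$
are injective. The cokernel of the first has bounded torsion submodule, and the
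cokernel of the second is bounded.
\end{Prop}

\begin{proof}
Put $q=q_m$ and $Y=H^1(K_\Sigma/K,\bT)$. The quotient $C=Y/\bS$ embeds in
$\bigoplus_{v\mid p}H^1(K_v,\gr_v\bT)$, and so is torsion-free. We therefore
have injections
$$\bS/q\bS\to Y/qY\to H^1(K_\Sigma/K,T),$$
with cokernels $C/qC$ and $H^2(K_\Sigma/K,\bT)[q]$. The latter is bounded. The
former has bounded torsion, because $C$ has finite index in a free
$\Lambda$-module. This deals with the first map.

Since $H^0(K,\bA)=0$, we have $H^1(K_\Sigma/K,A)=H^1(K_\Sigma/K,\bA)[q]$. It
remains to bound, for $v\in\Sigma$, the index of $H^1_\sel(K_v,A)$ in the
preimage of $H^1_\Lsel(K_v,\bA)$. For $v\mid N$ this preimage is
$H^0(K_v,\bA)/q$. It is dual to the $q$-torsion of a fixed finitely generated
module, and so is bounded. For $v\mid p$ the preimage is the kernel of
$H^1(K_v,A)\to H^1(K_v,\gr_v\bA)$. It contains the image of $H^1(K_v,\Fil_vA)$
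with index at most $|H^0(K_v,\gr_v\bA)|$. That image contains
$H^1_\sel(K_v,A)$ with index at most
$$|H^2(K_v,\Fil_vT)|=|H^0(K_{\bar v},\gr_{\bar v}A)|
\le|H^0(K_{\bar v},\gr_{\bar v}\bA)|.$$
Finally, by total ramification, $H^0(K_v,\gr_v\bA)$ is (the scalar extension
of) the $p$-part of the group of points of $\tilde E$ over the residue field of
$v$. This is a fixed finite group.
\end{proof}

\subsection{Norm classes over $\Lambda$}

Norm classes in $\bS$ are defined as in Definition \ref{norm class}, with
$(\bT,\Lsel)$ in place of $(T,\sel)$.

\begin{Thm}\label{lambda}
Suppose $\kappa\in\bS$ is a nonzero norm class. Then $\bS\cong\Lambda$, and
$X\sim\Lambda\oplus M\oplus M$ for a torsion module $M$ such that
$\ch(M)=\ch(M)^\iota$ divides $\ch(\bS/\Lambda\kappa)$.
\end{Thm}

\begin{proof}
Fix $\gP$, and use the notation of Section \ref{specialization}. By Lemma
\ref{torsion-free}, $\bS$ embeds in a free module, so $\kappa\notin q_m\bS$ for
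large $m$. By Proposition \ref{control}, the image $\kappa_m$ of $\kappa$ in
$H^1_\sel(K,T)$ is a nonzero norm class. Theorem \ref{dvr} gives
$$H^1_\sel(K,T)\cong\cO_m,\qquad
H^1_\sel(K,A)^\vee\cong\cO_m\oplus M_m\oplus M_m,\qquad
\len M_m\le\ord\kappa_m.$$
Thus $\bS/q_m\bS$ is cyclic, and $\bS\cong\Lambda$ by Nakayama's lemma. (For
this conclusion take $\gP=p\Lambda$, where the scalars are not extended.) Let
$e$ be the exponent of $\gP$ in $\ch(\bS/\Lambda\kappa)$. The first map of
Proposition \ref{control} now has bounded cokernel, so
$\ord\kappa_m=d_me+O(1)$.

Choose a pseudo-isomorphism
$$X\to\Lambda^\rho\oplus\bigoplus_i\Lambda/g^{e_i}\oplus
\bigoplus_j\Lambda/h_j,$$
where the $h_j$ are prime to $g$ and $e_1\ge e_2\ge\cdots$, the list being
continued by zeros. This map and the dual of the second map of Proposition
\ref{control} give homomorphisms
$$\cO_m^\rho\oplus\bigoplus_i\cO_m/\pi^{d_me_i}\ \longleftarrow\ X/q_mX\
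\longrightarrow\ \cO_m\oplus M_m\oplus M_m$$
with bounded kernels and cokernels. Hence $\rho=1$, and the induced maps on
torsion submodules also have bounded kernels and cokernels.

List the lengths of the cyclic factors of a finite $\cO_m$-module in decreasing
order. On passing to a submodule or a quotient no term of the list increases,
so each term changes by at most the change in total length. The list for
$M_m\oplus M_m$ therefore agrees with $(d_me_i)_i$ up to a bounded error, and
$$d_m(e_{2i-1}-e_{2i})=O(1),\qquad
d_m\sum_ie_i=2\len M_m+O(1)\le2d_me+O(1).$$
Letting $m\to\infty$ gives $e_{2i-1}=e_{2i}$ and $\sum_ie_i\le2e$. As $\gP$ was
arbitrary, this proves the decomposition and the divisibility. By \eqref{iota},
$\ch(M)^2$ is stable under $\iota$, and hence so is $\ch(M)$.
\end{proof}

\subsection{The Heegner module}

Put $\eta=1$ if $p$ splits in $K$ and $\eta=-1$ if not, and set
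$y_{-1}=(p-\eta)y_K$. The norm relations at $p$ \cite[\S3.1]{PR} read
\begin{equation}\label{vertical}
y_0=(a_p-1-\eta)y_K,\qquad
\Norm_{K_{j+1}/K_j}y_{j+1}=a_py_j-y_{j-1}\quad(j\ge0).
\end{equation}
Cornut's theorem \cite{Cor} states that some $y_j$ has infinite order.

\begin{Prop}\label{heegner}
The module $\bH$ is nonzero, and the Kummer map takes each of its elements to a
norm class in $\bS$.
\end{Prop}

\begin{proof}
Let $\beta\in\Z_p^\times$ satisfy $\beta^2-a_p\beta+p=0$. Then $\beta\ne\pm1$,
since $|a_p|<p+1$. By \eqref{vertical}, the points
$\beta^{-j}(y_j-\beta^{-1}y_{j-1})\in H_j$ are norm compatible, and the one
with $j=0$ is $\beta^{-1}(\beta-1)(\beta-\eta)y_K$. If they all vanished, then
$y_K$, and inductively every $y_j$, would be torsion. So $\bH\neq0$.

Let $n$ and $L$ be as in Definition \ref{norm class}. The primes above $p$
split in $L$ and are totally ramified in $K_\infty$, so $L\cap K_\infty=K$. We
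claim that the Kummer map embeds $\varprojlim E(LK_j)\otimes\Z_p$ in
$H^1_\Lsel(L,\bT)$. Kummer classes are unramified away from $pN$, and there is
no condition at $N$. At a prime of $L$ above $v\mid p$, the projection of a
Kummer class to $\gr_vT_p(E)$ is the Kummer class of the reduced point. For
every $j$ it is killed by the number of points of $\tilde E$ over the residue
field of $v$. The limit is thus a torsion element of $H^1(K_v,\gr_v\bT)$, and
is zero by Lemma \ref{torsion-free}. This proves the claim. The case $L=K$
shows that $\bH\subset\bS$.

By \eqref{norm}, $a_ny_i=\Norm_{K[np^{i+1}]/K_i}P[np^{i+1}]$ is a norm from
$E(LK_i)$, and likewise $a_ny_K$ is a norm from $E(L)$. Hence
$$a_nH_j\subset\Norm_{LK_j/K_j}\big(E(LK_j)\otimes\Z_p\big).$$
Given $\kappa=(\kappa_j)\in\bH$, the sets of elements of $E(LK_j)\otimes\Z_p$
with norm $a_n\kappa_j$ are therefore nonempty and compact. They form an
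inverse system, and a point of its limit gives a class in $H^1_\Lsel(L,\bT)$
with corestriction $a_n\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{heegner}, $\bH\ne0$ and Theorem \ref{lambda} applies to
each nonzero element of $\bH$. This gives $\bS\cong\Lambda$ and parts (a) and
(b). Viewing $\bH$ as an ideal of $\Lambda$, it also shows that $\ch(M)$
divides every element of $\bH$. Their greatest common divisor generates
$\ch(\bS/\bH)$, which proves (c).
\end{proof}

\end{document}
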